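\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bal}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fox Colorings of Random Grid Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The colorings of a knot by dihedral keis, known as Fox colorings, are governed by the first homology of its branched double cover. We determine the limiting distribution of this group, prime by prime, for a uniformly random $n\times n$ grid knot. Its Sylow subgroups at odd primes are asymptotically independent and follow the Cohen--Lenstra law for symmetric matrices. In particular, the probability that a random grid knot is $3$-colorable tends to $1-\prod_{i\ge0}(1-3^{-2i-1})\approx 0.361$.
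\end{abstract}

\tableofcontents

\section{Introduction}

The double cover of $S^3$ branched along a knot $K$ is a topological counterpart of a quadratic number field (see \cite{Mor}). The role of the class group is played by the first homology $H(K)$ of the cover, a finite abelian group of odd order $\det K$. Cohen and Lenstra \cite{CL} predict how the class group is distributed as the field varies. One would like to know how $H(K)$ is distributed as the knot varies.

This question has an elementary form. The \emph{dihedral kei} of order $m$ is the set $\ZZ/m\ZZ$ with the operation
$${}^{a}b=2a-b.$$
A \emph{Fox $m$-coloring} assigns a color in $\ZZ/m\ZZ$ to every arc of a diagram, in such a way that a strand of color $b$ passing under a strand of color $a$ emerges with color ${}^ab$. Modulo the constant colorings, these form the group $\Hom(H(K),\ZZ/m\ZZ)$; see \cite{Prz}. A knot with a nonconstant $m$-coloring is called \emph{$m$-colorable}. The first case of our question is therefore:
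\begin{equation}\label{eq:question}
\textnormal{What is the probability that a large random knot is $3$-colorable?}
\end{equation}

The answer depends on how the knot is drawn. For the closure of a very long random braid on a fixed number of strands, the braid equidistributes in a finite quotient of the braid group, and coloring statistics reduce to counting orbits \cite{DS}. The same mechanism gives the homology of a random Heegaard splitting \cite{DT}. A uniformly random planar diagram behaves quite differently. It has linearly many trefoil summands \cite{Cha}, so its number of $3$-colorings tends to infinity.

A third family of models builds a knot from one or two random permutations \cite{EHLN}. Here there is no supply of small summands to exploit, and no long random walk. The number of steps is comparable to the number of strands. We work with the following member of this family.

\begin{definition}[Definitions \ref{def:grid} and \ref{def:random}]
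A \emph{grid knot} of size $n$ is a closed polygon with one horizontal side in each row and one vertical side in each column of an $n\times n$ grid, the vertical sides passing over the horizontal ones. By $D_n$ we denote a uniformly random grid knot of size $n$.
\end{definition}

Every knot is a grid knot of some size. The goal of this paper is to answer (\ref{eq:question}) for $D_n$, and more generally to find the distribution of every Sylow subgroup of $H(D_n)$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For every odd prime $p$ and every finite abelian $p$-group $G$,
$$\lim_{n\to\infty}\PP\big(H(D_n)\otimes\ZZ_p\simeq G\big)=
\frac{\#\{\textnormal{perfect symmetric pairings on }G\}}{|G|\,|\Aut(G)|}\prod_{i\ge0}(1-p^{-2i-1}).$$
For finitely many distinct odd primes these events are asymptotically independent.
\end{theorem}

\begin{corollary}
For every odd prime $p$, the probability that $D_n$ is $p$-colorable tends to $1-\prod_{i\ge0}(1-p^{-2i-1})$.
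\end{corollary}

For $p=3,5,7$ these limits are approximately $0.361$, $0.207$ and $0.145$.

The proof uses a symmetry of the model. Exchanging two consecutive rows preserves the distribution of $D_n$ and alters a single coloring equation. After a bounded number of such exchanges, the colorings are the kernel of a symmetric matrix of bounded size. An entry of this matrix records how a solution that violates one equation colors two consecutive rows elsewhere. Most of our work goes into showing that \emph{every} nonconstant solution with boundedly many prescribed violations is equidistributed along the rows. It follows that the matrix is essentially uniform off its diagonal, which determines the distribution of its kernel.

Our result concerns convergence in distribution. We do not prove that the expected number of colorings converges, and we do not treat other keis or other permutation models.

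\subsection{Structure of the Paper}
Section \ref{sec:words} sets up the algebra of words in a dihedral kei, and Section \ref{sec:grids} applies it to colorings of grid knots. The main theorem is stated in Section \ref{sec:main}. Section \ref{sec:prelim} contains two computations that make no reference to knots. The remaining sections carry out the proof:
\begin{itemize}
\item Section \ref{sec:equi}: colorings are equidistributed along the rows.
\item Section \ref{sec:proof}: equidistribution implies the main theorem.
\end{itemize}

\subsection{Relation to Other Works}
The random grid model appears in the work of Even-Zohar, Hass, Linial and Nowik \cite{EHLN} on finite type invariants. Witte \cite{Wit} showed that a random grid knot is nontrivial with probability tending to $1$. The survey \cite{EZ} raises the question of universality across models of random knots, with emphasis on finite type invariants, and ours is the corresponding question for colorings. Henrich and Truax \cite{HT} give an algorithm for the colorability of the related petal diagrams. We know of no earlier limit law for a coloring invariant in either model, nor of a proof that $\PP(D_n\text{ is $3$-colorable})$ stays away from $0$ or from $1$.

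The closest results concern random walks. Dunfield and Thurston \cite{DT} found the distribution of $H_1(M;\FF_p)$ for random Heegaard splittings, and Sawin and Wood \cite{SW} treat all finite quotients of $\pi_1(M)$. In large genus the distribution of \cite{DT} agrees with the one that Theorem \ref{thm:intro} gives for $H(D_n)\otimes\FF_p$. Davis and Schlank \cite{DS} study the average number of quandle colorings of closed random braids. For the determinant of random planar diagrams see \cite{OS}.

Our limit is the law of the cokernel of a Haar-random symmetric $p$-adic matrix \cite{CKLPW}, which Wood \cite{Woo} proved to govern sandpile groups of random graphs. We use her solution of the moment problem, and Proposition \ref{prop:matrix} is a simple variant of her moment computation.

Several other ingredients are adaptations of known ideas. The alternating form of Section \ref{sec:words} is the intersection form of the double cover, for which tangles give Lagrangian relations; see \cite{CT}. The signs in Lemma \ref{lem:rotation} are the winding number matrix of \cite{MOS} at $-1$. Proposition \ref{prop:norm} rests on the familiar zigzag identity for cups and caps. Local switchings are a standard tool for random matrices with dependent entries (e.g.\ \cite{Coo}), and the last use of Cauchy--Schwarz in Section \ref{sec:proof} comes from the theory of quasirandom graphs \cite{CGW}.

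\section{Dihedral Keis and Balanced Words}\label{sec:words}

Throughout, $m\ge3$ is odd, $A=\ZZ/m\ZZ$, and $\chi(c)=e^{2\pi ic/m}$. For $a\in A$ we write $\rho_a(b)=2a-b$. The letter $p$ denotes an odd prime, and ``over $\FF_p$'' means that $m=p$.

\subsection{Hues, Cups and Slides}

\begin{definition}
A \emph{word} of length $N$ is an element $w\in A^N$. We put $z_i=(-1)^{i-1}w_i$ and $[w]=\sum_i z_i$. The word is \emph{balanced} if $N$ is even and $[w]=0$. The set of balanced words of length $2k$ is denoted by $\Bal_k$. The \emph{hue} of the $i$-th letter is
$$h_i=\rho_{w_1}\circ\cdots\circ\rho_{w_{i-1}}(w_i)=z_i+2\sum_{j<i}z_j.$$
\end{definition}

If the letters are the colors of parallel strands, then $h_i$ is the color that the $i$-th strand acquires when pulled to the far left under the others. A word is determined by its hues. For even $N$, the composite $\rho_{w_1}\circ\cdots\circ\rho_{w_N}$ is translation by $2[w]$.

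\begin{lemma}\label{lem:delete}
Let $w$ be a word.
\begin{enumerate}
\item Deleting the $i$-th letter preserves the hues before it and applies $\rho_{h_i}$ to the hues after it.
\item Deleting the letters $i<j$ adds $h_i-h_j$ to $[w]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\pi=\rho_{w_1}\circ\cdots\circ\rho_{w_{i-1}}$ we have $\pi\circ\rho_{w_i}=\rho_{h_i}\circ\pi$, which gives (1). In (2) the letters between $i$ and $j$ change sign, so $[w]$ decreases by $z_i+2\sum_{i<k<j}z_k+z_j=h_j-h_i$.
\end{proof}

\begin{definition}
A word of length $N$ has $N+1$ \emph{slots} at which a letter can be inserted.
\begin{enumerate}
\item For slots $u,v$ of a balanced word $w$ (possibly equal) and $c\in A$, we denote by $w\cup_{u,v}c$ the word obtained by inserting letters at $u$ and $v$ so that both have hue $c$. By Lemma \ref{lem:delete}, these are exactly the balanced words obtained by insertion at $u$ and $v$. The insertion applies $\rho_c$ to the hues between the new letters and preserves the others.
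\item A word of odd length can be \emph{completed} to a balanced word in exactly one way at each slot. A \emph{slide} of a balanced word consists of deleting a letter and completing the result at some slot.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:slide}
In a slide, the moving letter keeps its hue $h$. The hues of the letters it passes change by $\rho_h$, and the remaining hues are preserved.
\end{lemma}
\begin{proof}
Delete the letter, and insert a letter of hue $h$ at the new slot. By Lemma \ref{lem:delete} the hues are as stated. Each of the two operations multiplies $\rho_{w_1}\circ\cdots\circ\rho_{w_N}$ on the left by $\rho_h$, so the result is balanced.
\end{proof}

\subsection{The Alternating Form}

\begin{definition}
For $w,w'\in\Bal_k$ we put $\omega(w,w')=\sum_{i<j}(z_iz'_j-z_jz'_i)$.
\end{definition}

\begin{lemma}\label{lem:form}
Let $w,w'\in\Bal_k$. Suppose that deleting a set $J$ of positions leaves balanced words $\overline w,\overline w'$.
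\begin{enumerate}
\item If $|J|=2$, then $\omega(w,w')=\omega(\overline w,\overline w')$.
\item If $|J|=4$, let $h_1,\dots,h_4$ be the hues of $w$ at $J$, from left to right. Put $\alpha=h_1-h_3$ and $\beta=h_2-h_4$, and define $\alpha',\beta'$ likewise for $w'$. Then
$$h_1+h_3=h_2+h_4,\qquad \omega(w,w')-\omega(\overline w,\overline w')=\tfrac12(\alpha\beta'-\beta\alpha').$$
\end{enumerate}
\end{lemma}
\begin{proof}
Sliding a letter one step to the left replaces $(z_i,z_{i+1})$ by $(2z_i+z_{i+1},-z_i)$. This map preserves the sum and has determinant $1$, so it preserves $\omega$. Slide the letters of $J$ to the front, leftmost first. They keep their hues, and they form a balanced word followed by $\overline w$. Since $\omega$ is additive under concatenation of balanced words, we may assume that $\overline w$ is empty.

Balanced words of length $2$ are constant, which gives (1). Those of length $4$ are spanned by
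$$z=(1,-1,1,-1),\quad(1,0,-1,0),\quad(0,1,0,-1),$$
with respective hues $(1,1,1,1)$, $(1,2,1,0)$ and $(0,1,2,1)$. The first is orthogonal to the other two, which pair to $2$. Both identities in (2) hold for these generators.
\end{proof}

\begin{definition}
A \emph{chord} is a balanced word over $\FF_p$ with exactly two nonzero letters. A chord on the pair of positions $\{i,j\}$ is a multiple of the word $v_{ij}$ with $z_i=1$ and $z_j=-1$.
\end{definition}

\begin{lemma}\label{lem:chords}
Let $\Lambda\le\Bal_k$ be a subspace over $\FF_p$.
\begin{enumerate}
\item If $\Lambda$ is isotropic, then the pairs carrying a chord of $\Lambda$ are disjoint. In particular there are at most $k$ of them.
\item If $\Lambda$ has an isotropic subspace of codimension at most $L$, then each position lies in at most $2p^L$ such pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
For distinct $i,j,j'$ we have $\omega(v_{ij},v_{ij'})=\pm1$, which gives (1). If $v_{ij},v_{ij'},v_{ij''}$ lay in one coset of an isotropic subspace, their differences would contradict (1). This gives (2).
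\end{proof}

\section{Colorings of Grid Knots}\label{sec:grids}

In this section we write the coloring equations of a grid knot in terms of balanced words, and record how they respond to two ways of reordering the rows.

\subsection{The Coloring Equations}

\begin{definition}\label{def:grid}
Take $n\ge3$ \emph{columns}, each with two \emph{ends}. Order the $2n$ ends from left to right, with the ends of each column adjacent. A \emph{grid knot} is an ordered partition $D=(e_1,\dots,e_n)$ of the ends into pairs, called \emph{rows}, which join the columns into a single cycle. A column is \emph{active} at \emph{level} $t\in\{0,\dots,n\}$ if exactly one of its ends lies in $e_1\cup\cdots\cup e_t$.
\end{definition}

The row $e_t$ is drawn at height $t$. We write $H(D)$ for the group $H(K)$ of the resulting knot.

\begin{definition}
Let $x\in A^n$ assign colors to the columns, and hence to their ends. Reading from left to right, we obtain three words:
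\begin{itemize}
\item $w^t(x)$, from the ends in $e_1\cup\cdots\cup e_t$;
\item $\widehat w^t(x)$, from the ends in $e_{t+1}\cup\cdots\cup e_n$;
\item $a^t(x)$, from the columns active at level $t$.
\end{itemize}
We put $R_t(x)=[a^t(x)]$. By $s_t(x)$ we denote the hue in $w^t(x)$ of the left end of $e_t$.
\end{definition}

The three words differ by pairs of equal adjacent letters. They therefore have the same value of $[\,\cdot\,]$ and, when balanced, the same pairings under $\omega$. Note that $R_0=R_n=0$.

Each column is an overpass, so it has a single color in a Fox coloring. The coloring rule along the row $e_t$ says precisely that its two ends have the same hue in $w^t(x)$. By Lemma \ref{lem:delete} this means $R_{t-1}(x)=R_t(x)$. Hence the Fox colorings of $D$ are the $x$ with $R_t(x)=0$ for all $t$, and as abstract groups
\begin{equation}\label{eq:fox}
\{\textnormal{colorings of }D\}/\{\textnormal{constants}\}\simeq H(D)\otimes\ZZ/m\ZZ.
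\end{equation}

\begin{definition}
Let $S\subseteq\{1,\dots,n-1\}$. An \emph{$S$-coloring} of $D$ is an $x\in A^n$ with $R_t(x)=0$ for all $t\notin S$. We call $S$ \emph{separated} if it contains no two consecutive levels.
\end{definition}

If $t-1,t\notin S$, then for an $S$-coloring we have $w^t=w^{t-1}\cup_{u,v}s_t$, where $u,v$ are the slots occupied by $e_t$.

\subsection{Rotations and Switches}

\begin{lemma}\label{lem:rotation}
Let $b\notin S$ and let $\widetilde D=(e_{b+1},\dots,e_n,e_1,\dots,e_b)$. Every nonconstant $S$-coloring $x$ of $D$ gives a nonconstant $(S-b)$-coloring $\widetilde x$ of $\widetilde D$ with $s_t(\widetilde x)=s_{t+b}(x)$ for all $t$. Indices are taken modulo $n$.
\end{lemma}
\begin{proof}
Let $\sigma_t(j)=\pm1$ be the parity of the number of ends of $e_1,\dots,e_t$ in the columns $1,\dots,j$. Put $d_j=x_{j+1}-x_j$. If the left end of $e_t$ is in column $i$, summation by parts gives
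$$2R_t(x)=x_1-x_n+\sum_{j<n}\sigma_t(j)d_j,\qquad s_t(x)=x_1+\sum_{j<i}\sigma_t(j)d_j.$$
The signs of $\widetilde D$ are $\widetilde\sigma_t=\sigma_{t+b}\sigma_b$. Define $\widetilde x$ by $\widetilde x_1=x_1$ and $\widetilde d_j=\sigma_b(j)d_j$. Since $R_b(x)=0$ we have $\widetilde x_n=x_n$, and the claim follows from the two formulas.
\end{proof}

\begin{definition}
A level $0<t<n$ is \emph{crossing} if $e_t$ and $e_{t+1}$ meet four distinct columns, which alternate between the two rows. The \emph{switch} $D^t$ is obtained by exchanging $e_t$ and $e_{t+1}$ if $t$ is crossing, and is $D$ otherwise.

A switch at a crossing level $t$ replaces $R_t$ by another linear form $R'_t$ and preserves the other $R_r$. We put $y_t=\pm\frac12R'_t$, with sign $+$ if the leftmost of the four columns belongs to $e_{t+1}$ and sign $-$ otherwise.
\end{definition}

\begin{proposition}\label{prop:reciprocity}
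${}$
\begin{enumerate}
\item If $t$ is crossing and $R_{t-1},R_t,R_{t+1}$ vanish at $x$, then
$$y_t(x)=s_{t+1}(x)-s_t(x).$$
\item If $S$ is a separated set of crossing levels and $x,x'$ are $S$-colorings, then
$$\sum_{t\in S}\big(R_t(x)y_t(x')-y_t(x)R_t(x')\big)=0.$$
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $t$ is crossing and $R_{t\pm1}(x)=0$. Apply Lemma \ref{lem:form}(2) to $w^{t+1}$ with $J=e_t\cup e_{t+1}$. By Lemma \ref{lem:delete},
$$(R_t,y_t)=(\alpha,\beta/2)\qquad\textnormal{or}\qquad(R_t,y_t)=(\beta,-\alpha/2),$$
according as the leftmost column belongs to $e_{t+1}$ or to $e_t$. If also $R_t=0$, then $y_t=h_1-h_4$ in the first case and $y_t=h_2-h_1$ in the second. Both equal $s_{t+1}-s_t$, proving (1).

For (2), put $\omega_t=\omega(w^t(x),w^t(x'))$ for $t\notin S$. In both cases above, $\omega_{t+1}-\omega_{t-1}$ is the summand indexed by $t\in S$. If $t-1,t\notin S$, then $\omega_t=\omega_{t-1}$. Since $\omega_0=\omega_n=0$, the sum vanishes.
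\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{Random Grid Knots}

\begin{definition}\label{def:random}
By $D_n$ we denote a uniformly random grid knot with $n$ columns.
\end{definition}

Each polygon in the grid arises from $2^n$ labelings of the ends, so this is the model of the introduction. Its law is invariant under permutations of the rows, under permutations of the columns, and under each involution $D\mapsto D^t$. Two given rows share a column with probability $2/(n-1)$.

\begin{lemma}\label{lem:exposure}
Let $t\ge2$ and condition on $e_{t+1},\dots,e_n$. Then $e_t$ is uniform on a set of $2t(t-1)$ pairs of the remaining $2t$ ends. The law of $(e_1,\dots,e_t)$ is at most $t$ times the uniform law on ordered partitions of these ends into pairs. The same holds with the order of the rows reversed.
\end{lemma}
\begin{proof}
The given rows join the columns into $t$ paths. The row $e_t$ must join two different paths, which leaves $\binom{2t}2-t=2t(t-1)$ choices. By induction all of them have equally many completions. The proportion of ordered partitions that occur is $\prod_{j=2}^t\frac{2j-2}{2j-1}\ge\frac1t$.
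\end{proof}

\subsection{The Limiting Distribution}

\begin{definition}
By $\nu_p$ we denote the probability measure on finite abelian $p$-groups given by
$$\nu_p(G)=\frac{\#\{\textnormal{perfect symmetric pairings }G\times G\to\CC^\times\}}{|G|\,|\Aut(G)|}\prod_{i\ge0}(1-p^{-2i-1}).$$
By $\nu_{p,e}$ we denote its image under $G\mapsto G\otimes\ZZ/p^e\ZZ$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and 8.3]{Woo}}]\label{thm:wood}
Let $X_k$ be random finite $\ZZ/p^e\ZZ$-modules such that $\EE|\Sur(X_k,G)|\to|\wedge^2G|$ for every finite $\ZZ/p^e\ZZ$-module $G$. Then the law of $X_k$ converges to $\nu_{p,e}$.
\end{theorem}

We can now state our result in full.

\begin{theorem}\label{thm:main}
Let $\mathcal P$ be a finite set of odd primes, and for $p\in\mathcal P$ let $G_p$ be a finite abelian $p$-group. Then
$$\lim_{n\to\infty}\PP\big(H(D_n)\otimes\ZZ_p\simeq G_p\textnormal{ for all }p\in\mathcal P\big)=\prod_{p\in\mathcal P}\nu_p(G_p).$$
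\end{theorem}

\section{Preliminary Computations}\label{sec:prelim}

Implied constants may depend on $m$. For a function $g$ on a finite set, $\|g\|^2=\sum|g|^2$.

\subsection{Averaging over Cups}

\begin{definition}
Let $g$ be a real function on $\Bal_k$. We define a function $Pg$ on $\Bal_{k-1}$ and a number $\En(g)$ by
$$Pg(w)=\avg_{u\le v}\sum_{c\in A}g(w\cup_{u,v}c),\qquad
\En(g)=\frac12\sum_{W\in\Bal_k}\avg_{W\to W'}|g(W)-g(W')|^2.$$
The second average is over the $(2k)^2$ slides of $W$. For a word $w$, we denote by $\mu(w)$ the number of letters whose hue differs from a most frequent hue.
\end{definition}

A single cup gives an operator of norm $\sqrt m$. Averaging over its position does much better.

\begin{proposition}\label{prop:norm}
For every $g$ on $\Bal_k$,
$$\|Pg\|^2\le\Big(1+\frac mk\Big)\big(\|g\|^2-\En(g)\big).$$
\end{proposition}
\begin{proof}
For a word $w'$ of length $2k-1$, let $F(w')$ be the mean of $g$ over its $2k$ completions. Completion at a fixed slot is a bijection onto $\Bal_k$. Hence $\En(g)$ is the sum over $w'$ of the corresponding variances, and $\|F\|^2=\|g\|^2-\En(g)$.

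For $w\in\Bal_{k-1}$ and $1\le j\le2k-1$, let $T_jF(w)$ be the sum of $F$ over the $m$ words obtained by inserting a letter into $w$ in position $j$. Then $Pg=\avg_jT_jF$. We have $T_jT_j^*=m$. For $j\ne j'$, exactly one choice of the letter inserted in position $j$ gives a balanced word upon deleting position $j'$, and vice versa. So $T_jT_{j'}^*$ is a permutation matrix. Therefore
$$\|\avg_jT_j\|^2=\|\avg_{j,j'}T_jT_{j'}^*\|\le1+\frac{m-1}{2k-1}\le1+\frac mk.\qedhere$$
\end{proof}

The loss $\En(g)$ controls how $g$ depends on the hue of a cup.

\begin{proposition}\label{prop:hue}
For $k\ge10$ and every $g$ on $\Bal_k$,
$$\sum_{w\in\Bal_{k-1}}\mu(w)\avg_{u\le v}\Big|\sum_c\chi(c)g(w\cup_{u,v}c)\Big|^2\ll k\,\En(g).$$
\end{proposition}
\begin{proof}
Write $\En=\En(g)$ and $\overline g(w,c)=\avg_{u\le v}g(w\cup_{u,v}c)$. The sum of $|g(W)-g(W')|^2$ over all slides of all words is $8k^2\En$.

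The words $w\cup_{u,v}c$ and $w\cup_{u',v}c$ differ by a slide, since both complete the word obtained from $w$ by inserting a letter of hue $c$ at $v$. The slide and the position of that letter determine $w,c,u,u',v$. Hence
$$\sum_{w,c,u,u',v}|g(w\cup_{u,v}c)-g(w\cup_{u',v}c)|^2\ll k^3\En.$$
Moving first $u$ and then $v$, we obtain
\begin{equation}\label{eq:position}
\sum_{w,c,u,v}|g(w\cup_{u,v}c)-\overline g(w,c)|^2\ll k^2\En.
\end{equation}

Call a slide $w\to w'$ in $\Bal_{k-1}$ \emph{medium} if it passes between $k/2$ and $k-1$ letters. Every letter has $\gg k$ medium slides. Fix one, and let $h$ be the hue of the moving letter. The other letters form a passed block and at most two unpassed blocks. Comparing hues by Lemma \ref{lem:slide}, we see that:
\begin{itemize}
\item if $u,v$ are interior to the passed block, then $w\cup_{u,v}c$ slides to $w'\cup_{u,v}\rho_h(c)$;
\item if $u,v$ are interior to the same unpassed block, then $w\cup_{u,v}c$ slides to $w'\cup_{u,v}c$.
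\end{itemize}
Here slots of $w$ and $w'$ are identified by their neighboring letters. Each case covers $\gg k^2$ pairs $u,v$. Each slide in $\Bal_k$ arises in this way $O(k^2)$ times, so the squared differences of $g$ along all these slides total $O(k^4\En)$. Each word of $\Bal_{k-1}$ is the source or target of $O(k^2)$ slides, so by (\ref{eq:position}) we may replace $g$ by $\overline g$ at a further cost of $O(k^4\En)$. Dividing by $k^2$,
$$\sum_{\substack{w\to w'\\\textnormal{medium}}}\sum_c\Big(|\overline g(w,c)-\overline g(w',\rho_hc)|^2+|\overline g(w,c)-\overline g(w',c)|^2\Big)\ll k^2\En.$$
Replace $c$ by $\rho_hc$ in the second term and eliminate $w'$ by the triangle inequality. This gives
$$\sum_{w,c,i}|\overline g(w,c)-\overline g(w,\rho_{h_i}c)|^2\ll k\En.$$
Composing two reflections,
$$\sum_{w,c,i,j}|\overline g(w,c)-\overline g(w,c+2h_i-2h_j)|^2\ll k^2\En.$$
If $h_i\ne h_j$, then $|1-\chi(2h_i-2h_j)|\gg1$, so the sum over $c$ is $\gg|\sum_c\chi(c)\overline g(w,c)|^2$. There are at least $(2k-2)\mu(w)$ such pairs $i,j$. Hence
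$$\sum_w\mu(w)\Big|\sum_c\chi(c)\overline g(w,c)\Big|^2\ll k\En.$$
The claim follows from this, (\ref{eq:position}) and $\mu(w)\le2k$.
\end{proof}

\begin{definition}\label{def:fit}
Let $(e_1,\dots,e_\ell)$ be an ordered partition of $2\ell$ positions into pairs. For $w\in\Bal_\ell$ let $w^t$ be its subword on $e_1\cup\cdots\cup e_t$. We say that $w$ \emph{fits} if every $w^t$ is balanced. In that case let $s_t$ be the common hue of the letters of $e_t$ in $w^t$, and put
$$Z_B(w)=\sum_t\chi(s_{t+1}-s_t),$$
summed over those $0<t<\ell$ for which $e_t$ and $e_{t+1}$ alternate and $\mu(w^t)\ge B$.
\end{definition}

\begin{proposition}\label{prop:deviation}
There is $c_0=c_0(m)>0$ with the following property. Let $20\le B\le\ell$ and $0<\varepsilon<1$, and let the ordered partition be uniformly random. Then for every $f\ge0$ on $\Bal_\ell$,
$$\sum_wf(w)\,\PP\big(w\textnormal{ fits and }|Z_B(w)|\ge\varepsilon\ell\big)\ll\ell^me^{-c_0\varepsilon^2B}\|f\|.$$
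\end{proposition}
\begin{proof}
Fix $\zeta\in\{\pm1,\pm i\}$ and a parity class $\mathcal T\subseteq\{1,\dots,\ell-1\}$. Let $\eta_t$ be the real part of $\zeta$ times the $t$-th term of $Z_B$, or $0$ if that term is absent. If $|Z_B|\ge\varepsilon\ell$, then $\sum_{t\in\mathcal T}\eta_t\ge\varepsilon\ell/4$ for one of the eight choices of $\zeta$ and $\mathcal T$. For $0<\lambda\le\frac12$ this implies
\begin{equation}\label{eq:tilt}
\prod_{t\in\mathcal T}(1+\lambda\eta_t)\ge\exp(\lambda\varepsilon\ell/4-\lambda^2\ell).
\end{equation}

Let $\Sigma=\sum_wf(w)\,\EE\big[\mathbf 1_{w\textnormal{ fits}}\prod_{t\in\mathcal T}(1+\lambda\eta_t)\big]$. Choosing and deleting $e_\ell,e_{\ell-1},\dots$ in turn, we compute $\Sigma$ by applying a sequence of operators to $f$, ending with a function on the one-point set $\Bal_0$. For $t\in\mathcal T$ the two rows $e_{t+1},e_t$ contribute $PP+\lambda\Theta$, and the at most two rows left over contribute $P$ each. Here, for $g$ on $\Bal_{t+1}$,
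$$\Theta g(w)=\avg_{u'\le v'}\sum_{c'}\avg_{u\le v}\ \iota\sum_c\operatorname{Re}\big(\zeta\chi(c-c')\big)\,g(w'\cup_{u,v}c),\qquad w'=w\cup_{u',v'}c',$$
and $\iota$ is the indicator that the two cups alternate and $\mu(w')\ge B$. It does not depend on $c$, and it vanishes if $t<10$. For fixed $u',v'$ the map $(w,c')\mapsto w'$ is injective. So by Cauchy--Schwarz and Proposition \ref{prop:hue},
$$\|\Theta g\|^2\le m\sum_{\mu(w')\ge B}\avg_{u\le v}\Big|\sum_c\chi(c)g(w'\cup_{u,v}c)\Big|^2\le\frac{C\ell}B\En(g)$$
for some $C=C(m)$. By Proposition \ref{prop:norm},
$$\|PPg\|^2\le(1+m/t)^2\big(\|g\|^2-\En(g)\big).$$
Another application of Cauchy--Schwarz now gives
$$\|(PP+\lambda\Theta)g\|^2\le\Big((1+m/t)^2+\frac{C\lambda^2\ell}B\Big)\|g\|^2.$$
Multiplying these bounds, $\Sigma\ll\ell^m\exp(C\lambda^2\ell^2/B)\|f\|$. Compare this with (\ref{eq:tilt}), taking $\lambda$ to be a small constant times $\varepsilon B/\ell$.
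\end{proof}

\subsection{Symmetric Matrices}

\begin{proposition}\label{prop:matrix}
Fix $p^e$ and $r\ge0$. Let
$$Y=\begin{pmatrix}Y_0&V\\V^T&Y_1\end{pmatrix}$$
be a symmetric matrix over $\ZZ/p^e\ZZ$ with diagonal blocks of sizes $r$ and $k$. Suppose that the entries above the diagonal of $Y_1$ are independent and uniform, that $Y_0$, $V$ and the diagonal of $Y_1$ are deterministic, and that $V$ has rank $r$ modulo $p$. Then as $k\to\infty$ the law of $\ker Y$ converges to $\nu_{p,e}$, uniformly in the deterministic entries.
\end{proposition}
\begin{proof}
The kernel of $Y$ is isomorphic to its cokernel. It suffices to verify the hypothesis of Theorem \ref{thm:wood} along an arbitrary sequence of such matrices. A surjection from the cokernel onto $G$ is a pair $(a,b)\in G^r\times G^k$ whose entries generate $G$, with
$$Y_0a+Vb=0,\qquad V^Ta+Y_1b=0.$$
Since $V$ has a right inverse, exactly $|G|^k$ pairs satisfy the first equation. For the same reason, the second equation forces the entries of $b$ alone to generate $G$.

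If $b$ generates $G$, then so do its entries in some set $J$ of at most $\log_2|G|$ coordinates. Using the entries of $Y_1$ between $J$ and its complement, we see that the second equation has probability at most $|G|^{|J|-k}$. Call $b$ \emph{full} if it contains every element of $G$ at least three times. Only $o(|G|^k)$ pairs have $b$ not full, so these contribute $o(1)$.

Let $b$ be full and let $Y_1^\circ$ be the off-diagonal part of $Y_1$. Then $Y_1^\circ b$ is uniform on a subgroup of $G^k$. Its annihilator consists of the $\psi\in\Hom(G,\QQ/\ZZ)^k$ with
$$\psi_i(b_j)+\psi_j(b_i)=0\qquad(i\ne j).$$
By fullness, $b_i=b_{i'}$ implies $\psi_i=\psi_{i'}$. So $\psi_i=\Omega(b_i,\cdot)$, where $\Omega(g,g')=-\Omega(g',g)$. As $|G|$ is odd, the annihilator is the group of alternating forms $\Omega$ on $G$, of order $|\wedge^2G|$. Such a $\psi$ kills the diagonal contribution to $Y_1b$. Given the first equation it also kills $V^Ta$, because $Y_0$ is symmetric:
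$$\sum_i\Omega\big(b_i,(V^Ta)_i\big)=\sum_l\Omega\big((Vb)_l,a_l\big)=-\sum_l\Omega\big((Y_0a)_l,a_l\big)=0.$$
Hence the second equation has probability exactly $|\wedge^2G|/|G|^k$. The expected number of surjections therefore tends to $|\wedge^2G|$.
\end{proof}

\section{Equidistribution of Colorings}\label{sec:equi}

In this section $D=D_n$, and $S$ is a deterministic separated set of at most $L$ levels. Implied constants may depend on $m$ and $L$, but not on $S$.

\subsection{Two Independent Completions}

\begin{definition}
Let $t\notin S$. By $X_t$ we denote the group of assignments $x$ of colors to the columns meeting $e_{t+1},\dots,e_n$, such that $R_r(x)=0$ for all $r\ge t$ outside $S$. We put
$$\Lambda_t=\{a^t(x)\;|\;x\in X_t\}.$$
\end{definition}

Both groups depend only on $e_{t+1},\dots,e_n$. If $S=\emptyset$, then $\Lambda_t$ is isotropic by Lemma \ref{lem:form}(1). In general, over $\FF_p$, it has an isotropic subspace of codimension at most $L$.

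\begin{lemma}\label{lem:dimension}
Work over $\FF_p$. Condition on $e_1,\dots,e_t$ and choose the remaining rows twice, independently, obtaining $X_t$ and $X'_t$. Let
$$\Delta=\dim\{(x,x')\in X_t\times X'_t\;|\;a^t(x)=a^t(x')\}.$$
Then $\EE\,\theta^\Delta\ll_\theta n^\theta$ for every $\theta\ge1$.
\end{lemma}
\begin{proof}
The set $S$ changes $\Delta$ by at most $2L$, so assume $S=\emptyset$. Fix an isotropic space $\Lambda$ of balanced words on the columns active at level $t$. For $r\ge t$, let $U_r$ be the space of assignments $x$ to the columns meeting $e_{t+1},\dots,e_n$ with
$$a^t(x)\in\Lambda,\qquad R_{t+1}(x)=\dots=R_r(x)=0.$$
It depends only on $e_1,\dots,e_r$, and $\widehat w^r(U_r)$ is isotropic by Lemma \ref{lem:form}(1). Let $d_r$ be the dimension of the kernel of $\widehat w^r$ on $U_r$. Then $d_t=0$ and
$$d_n=\dim\{x\in X_t\;|\;a^t(x)\in\Lambda\}.$$
If $x\in U_{r+1}$ and $\widehat w^{r+1}(x)=0$, then $\widehat w^r(x)$ is zero or a chord on $e_{r+1}$. Hence $d_{r+1}\le d_r+1$, and an increase requires $e_{r+1}$ to carry a chord of $\widehat w^r(U_r)$. For $j=n-r\ge2$, Lemmas \ref{lem:chords} and \ref{lem:exposure} bound the conditional probability of this by $\frac1{2(j-1)}$. Therefore
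$$\EE\,\theta^{d_n}\le\theta\prod_{j=2}^n\Big(1+\frac\theta{2(j-1)}\Big)\ll_\theta n^{\theta/2}.$$
Now $\Delta$ is the sum of $d_n$ for the first completion with $\Lambda=\Lambda'_t$, and $d_n$ for the second completion with $\Lambda=0$. Average over the first completion and then over the second.
\end{proof}

\begin{corollary}\label{cor:collision}
Let $f(w)=\PP(w\in\Lambda_t\;|\;e_1,\dots,e_t)$.
\begin{enumerate}
\item For every odd $m$ we have $\|f\|^2\ll n^m$.
\item Over $\FF_p$, let $\mathcal W$ be a set of words with at most four nonzero letters, determined by $e_1,\dots,e_t$. Then
$$\EE|\mathcal W\cap\Lambda_t|\ll(\EE|\mathcal W|)^{1/2}\log^2n.$$
In particular, for $j\le4$ the expected number of words in $\Lambda_t$ with exactly $j$ nonzero letters is $O(t^{j/2}\log^2n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Conditionally on $e_1,\dots,e_t$ we have $f(w)^2=\PP(w\in\Lambda_t\cap\Lambda'_t)$. A system of integral linear equations with nullity $\Delta_p$ modulo each $p|m$ has at most $\sum_{p|m}m^{\Delta_p}$ solutions modulo $m$. So (1) follows from Lemma \ref{lem:dimension} with $\theta=m$.

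For (2), the span of $\mathcal W\cap\Lambda_t\cap\Lambda'_t$ has a basis of at most $\Delta$ words of $\mathcal W$. This set is therefore supported on at most $4\Delta$ positions, and has $O(1+\Delta^4)$ elements. Lemma \ref{lem:dimension} with $\theta=2$ gives $\EE\Delta^4\ll\log^4n$. Hence $\sum_{w\in\mathcal W}f(w)^2\ll\log^4n$, and we conclude by Cauchy--Schwarz.
\end{proof}

\subsection{Constant Stretches}

\begin{proposition}\label{prop:stretch}
Let $2\le r\le n$, and assume $S\cap[1,r]=\emptyset$. The probability that some nonconstant $S$-coloring has $s_1=\dots=s_r$ is $O(r^{-1/6}\log^2n)$.
\end{proposition}
\begin{proof}
Let $x$ be such a coloring. Subtracting a constant, we may assume $s_1=\dots=s_r=0$ and $x\ne0$. Replacing $x$ by a multiple of prime order, we may work over $\FF_p$ for some $p|m$. By induction the words $w^1(x),\dots,w^r(x)$ are zero.

Let $e_\tau$ be the first row that meets a column of nonzero color, so $\tau>r$, and put $T=\lfloor\tau^{1/3}\rfloor$. If $\tau+T\ge n$, then two of the last $n^{1/3}+1$ rows share a column, which has probability $O(n^{-1/3})$. We bound the probability that each other value of $\tau$ occurs.

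For $\tau\notin S$, let $N_\tau$ be the number of pairs of columns carrying a chord of $\Lambda_\tau$. The word $a^\tau(x)$ is such a chord, carried by the columns of $e_\tau$. By Lemma \ref{lem:exposure},
\begin{equation}\label{eq:onset}
\PP(\tau\textnormal{ occurs})\ll\tau^{-2}\,\EE N_\tau.
\end{equation}

\emph{Suppose first that $S$ meets $[\tau,\tau+T]$.} If $\tau\notin S$, then (\ref{eq:onset}) is $O(\tau^{-1}\log^2n)$ by Corollary \ref{cor:collision}. If $\tau\in S$, then $\tau+1\notin S$. The rows $e_\tau$ and $e_{\tau+1}$ share a column with probability $O(1/n)$. Otherwise $a^{\tau+1}(x)\in\Lambda_{\tau+1}$ has $j\in\{2,3,4\}$ nonzero letters, all coming from these two rows. Given the later rows, $j$ specified ends lie in $e_\tau\cup e_{\tau+1}$ with probability $O(\tau^{-j})$. So Corollary \ref{cor:collision} again gives $O(\tau^{-1}\log^2n)$. Each $t\in S$ accounts for $O(t^{1/3})$ values $\tau\ge t/2$, and $t>r$. The total for this case is $O(r^{-2/3}\log^2n)$.

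\emph{Suppose now that $S$ does not meet $[\tau,\tau+T]$.} Take a pair $\{i,j\}$ counted by $N_\tau$, and $x'\in X_\tau$ for which $a^\tau(x')$ is a chord on it. There are three possibilities.
\begin{enumerate}
\item One of the rows $e_{\tau+1},\dots,e_{\tau+T}$ meets column $i$ or $j$. By Lemma \ref{lem:chords}(2) there are $O(T)$ such pairs. In the other two cases $i$ and $j$ remain active through level $\tau+T$.

\item At some level $t\in(\tau,\tau+T]$, a third active column has nonzero color under $x'$. For the first such $t$, the word $a^t(x')\in\Lambda_t$ either has three nonzero letters, one of them from $e_t$, or has four, two of them from $e_t$. By Lemma \ref{lem:exposure} and Corollary \ref{cor:collision}, the expected number of such words is
$$\ll(t^{-1}\cdot t^{3/2}+t^{-2}\cdot t^2)\log^2n.$$
So the expected number of such pairs is $O(T\tau^{1/2}\log^2n)$.

\item The word $a^t(x')$ is a chord on $\{i,j\}$ for all $t\in[\tau,\tau+T]$. Then the parity of the number of active columns between $i$ and $j$ is constant, since it is determined by whether $x'_i=x'_j$ or $x'_i=-x'_j$. Hence none of the $T$ rows has exactly one column between $i$ and $j$.

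Let $\mathcal W$ be the set of chords at level $\tau+T$ whose two columns are neither met by these rows nor separated in this sense. Among the $T$ rows there are at least $T/2$ with pairwise disjoint columns. By symmetry we may reorder the columns according to independent uniform points of $[0,1]$. Two columns at distance $\delta$ are then separated by each of these rows independently, with probability $2\delta(1-\delta)$. Therefore
$$\EE|\mathcal W|\ll\tau^2\int_0^1\big(1-2\delta(1-\delta)\big)^{T/2}d\delta\ll\tau^2/T.$$
By Corollary \ref{cor:collision} at level $\tau+T$, the expected number of such pairs is $O(\tau T^{-1/2}\log^2n)$.
\end{enumerate}
Altogether $\EE N_\tau\ll\tau^{5/6}\log^2n$. Summing (\ref{eq:onset}) over $\tau>r$ gives the claim.
\end{proof}

\subsection{Character Sums along the Rows}

From here on $\ell=\lfloor n^{1/3}\rfloor$.

\begin{proposition}\label{prop:equi}
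Fix $0<\varepsilon<1$. Let $0\le b\le n-\ell$ and assume $S\cap[b,b+\ell]=\emptyset$. With probability $1-o(1)$, uniformly in $b$ and $S$, every nonconstant $S$-coloring $x$ satisfies
$$\Big|\sum_{\substack{b<t<b+\ell\\t\textnormal{ crossing}}}\chi(y_t(x))\Big|\le5\varepsilon\ell.$$
\end{proposition}
\begin{proof}
The summands equal $\chi(s_{t+1}-s_t)$ by Proposition \ref{prop:reciprocity}. By Lemma \ref{lem:rotation} we may therefore assume $b=0$. With probability $1-O(\ell^2/n)$ the first $\ell$ rows meet $2\ell$ distinct columns, and we restrict to this event. On it, $w^\ell(x)=a^\ell(x)$ lies in $\Lambda_\ell$ and fits, in the sense of Definition \ref{def:fit}. Put $B=\lfloor n^{1/12}\rfloor$.

Condition on the set $e_1\cup\cdots\cup e_\ell$, and let $f(w)$ be the conditional probability that $w\in\Lambda_\ell$. By Corollary \ref{cor:collision}(1) and convexity, $\|f\|^2\ll n^m$. Given the later rows, which determine $\Lambda_\ell$, the law of the first $\ell$ rows is at most $\ell$ times the uniform law. So by Proposition \ref{prop:deviation}, the probability that some $S$-coloring has $|Z_B(w^\ell(x))|\ge\varepsilon\ell$ is
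$$\ll\ell^{m+1}n^{m/2}e^{-c_0\varepsilon^2B}=o(1).$$

Call a level $t$ \emph{thin} for $x$ if $\mu(w^t(x))<B$. It remains to show that, with probability $1-o(1)$, every nonconstant $S$-coloring has at most $4\varepsilon\ell$ thin levels below $\ell$.

Consider the blocks $(q,q+B]$, where $q$ is a multiple of $B$ and $\varepsilon\ell\le q\le\ell-B$. The ends of $e_1,\dots,e_q$ are \emph{old}, and those of $e_{q+1},\dots,e_{q+B}$ are \emph{new}. Put $r=\lfloor\varepsilon B\rfloor$. We call the block \emph{good} if:
\begin{enumerate}
\item[(a)] in $w^{q+B}$, every new letter has $2B$ old letters immediately on each side;
\item[(b)] no nonconstant $S$-coloring has $s_t$ constant on one of the intervals $(q+ir,q+(i+1)r]$ contained in the block.
\end{enumerate}
By symmetry in the columns, the new letters occupy a uniformly random set of positions. So (a) fails with probability $O(B^3/\varepsilon\ell)=o(1)$. Condition (b) involves $O(1/\varepsilon)$ intervals, so it fails with probability $o(1)$ by Lemma \ref{lem:rotation} and Proposition \ref{prop:stretch}. Hence with probability $1-o(1)$, all but $o(\ell/B)$ of the blocks are good.

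Let $t<t'$ be thin levels in a good block, and let $c$ be the most frequent hue of $w^t$. We claim that $s_\tau=c$ for all $\tau\in(t,t']$. Otherwise take the first $\tau$ with $s_\tau\ne c$, and an end of $e_\tau$. Among the $2B$ old letters on each side of this end, choose one that has the most frequent hue both in $w^t$ and in $w^{t'}$. The two chosen letters have hue $c$ through level $\tau-1$. The row $e_\tau$ applies $\rho_{s_\tau}$ to exactly one of them, making their hues different. Each later row of the block applies the same map to both. Their hues therefore differ in $w^{t'}$, a contradiction.

By (b) it follows that $t'-t<2r$, so a good block has at most $2\varepsilon B$ thin levels. In total there are at most $\varepsilon\ell+2\varepsilon\ell+o(\ell)$ thin levels.
\end{proof}

\section{Random Switches}\label{sec:proof}

In this section we apply Proposition \ref{prop:equi} in boundedly many disjoint stretches of rows, and switch at one level in each.

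\begin{definition}
For $k\ge0$ let $I_k=\{t\;|\;2k\ell<t<(2k+1)\ell\}$, and let $C_k\subseteq I_k$ be the set of crossing levels of $D=D_n$. We choose $t_k\in I_k$ uniformly, independently of each other and of $D$.
\end{definition}

Given that the rows concerned meet distinct columns, each level of $I_k$ is crossing with probability $1/3$, and these events are independent for nonconsecutive levels. Hence $|C_k|/\ell\to1/3$ in probability for each fixed $k$. By Proposition \ref{prop:equi},
\begin{equation}\label{eq:equi}
\max_{x}\Big|\avg_{t\in C_k}\chi(y_t(x))\Big|\longrightarrow0\quad\textnormal{in probability},
\end{equation}
where $x$ ranges over the nonconstant $S$-colorings. This holds uniformly over separated sets $S\subseteq\bigcup_{j\ne k}I_j$ of bounded size.

\subsection{Bounding the Rank}

Let $\mathcal C_p(D)$ be the space of colorings of $D$ over $\FF_p$ modulo constants, and let $\kappa(D)$ be its dimension.

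\begin{lemma}\label{lem:tight}
For every $r\ge0$ we have $\limsup_n\PP(\kappa(D_n)>r)\le\frac32p^{-r}$.
\end{lemma}
\begin{proof}
Suppose that $t$ is crossing and $y_t(x')\ne0$ for some coloring $x'$. By Proposition \ref{prop:reciprocity}, every $\{t\}$-coloring $x$ has $R_t(x)=0$. The colorings of $D^t$ are then the colorings of $D$ with $y_t=0$, so $\kappa(D^t)=\kappa(D)-1$.

Average $\chi(y_t(x))$ over $x\in\mathcal C_p(D)$ and use (\ref{eq:equi}). With probability $1-o(1)$, the form $y_t$ vanishes on $\mathcal C_p(D)$ for a proportion $p^{-\kappa(D)}+o(1)$ of the $t\in C_0$. Put $D'=D^{t_0}$. The pairs $(D,D')$ and $(D',D)$ have the same law, so
$$\PP\big(\kappa(D)>r,\ \kappa(D')=\kappa(D)-1\big)=\PP\big(\kappa(D)\ge r,\ \kappa(D')=\kappa(D)+1\big).$$
The left side is at least $\frac13\cdot\frac23\,\PP(\kappa(D)>r)-o(1)$. The right side is at most $\frac13p^{-r}+o(1)$.
\end{proof}

\begin{lemma}\label{lem:span}
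For every $\delta>0$ there is $K$ with the following property. Fix at least $K$ indices $k$, and let $J$ consist of those $t_k$ that are crossing. With probability at least $1-\delta-o(1)$, the forms $(y_t)_{t\in J}$ span the dual of $\mathcal C_p(D)$ for every $p|m$.
\end{lemma}
\begin{proof}
By (\ref{eq:equi}), $D$ has the following property with probability $1-o(1)$: for every nonzero $x\in\mathcal C_p(D)$ and each of our indices, $t_k$ is crossing with $y_{t_k}(x)\ne0$ with probability at least $\frac29-o(1)\ge\frac15$. If moreover $\kappa(D)\le r$, the forms fail to span with probability at most $p^r(4/5)^K$. Choose $r$ by Lemma \ref{lem:tight}, and then $K$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $e$ such that $p^{e-1}G_p=0$ for all $p\in\mathcal P$, and let $m=\prod_{p\in\mathcal P}p^e$. Then $H(D)\otimes\ZZ_p\simeq G_p$ if and only if $H(D)\otimes\ZZ/p^e\ZZ\simeq G_p$. It therefore suffices to show that the law of $H(D)\otimes\ZZ/m\ZZ$ converges to $\prod_p\nu_{p,e}$.

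Fix $\delta>0$, take $K$ from Lemma \ref{lem:span}, and let $M\ge K$. Let $S$ consist of the crossing levels among $t_0,\dots,t_{K-1}$, and $J$ of the crossing levels among $t_K,\dots,t_{K+M-1}$. Let $D^*$ be obtained from $D$ by switching at $t_K,\dots,t_{K+M-1}$. Then $D^*$ has the same law as $D$, and we compute its colorings.

\medskip
\emph{A symmetric presentation.} Outside an event of probability $\delta+o(1)$, we can choose for each $p$ a subset $S_p\subseteq S$ such that $(y_t)_{t\in S_p}$ is a basis of the dual of $\mathcal C_p(D)$. We make this choice depend only on $D$ and $t_0,\dots,t_{K-1}$. Working modulo $p^e$, put
$$(\Phi_t,\Psi_t)=\begin{cases}(y_t,-R_t)&,\;t\in S_p\\(R_t,y_t)&,\;t\notin S_p\end{cases}$$
for $0<t<n$, where $\Psi_t$ is defined only at crossing levels.

Suppose that all $\Phi_t$ vanish at $x\in\FF_p^n$. Apply Proposition \ref{prop:reciprocity} to $x$ and the basis of $\mathcal C_p(D)$ dual to $(y_t)_{t\in S_p}$. This shows that $R_t(x)=0$ for $t\in S_p$ as well. So $x$ is a coloring, and then it is constant. Hence the $n-1$ forms $\Phi_t$ are coordinates on $(\ZZ/p^e\ZZ)^n$ modulo constants. Let $(x^a)$ be the corresponding basis, so that $\Phi_t(x^a)$ is $1$ for $t=a$ and $0$ otherwise. Modulo $p$, the $x^a$ with $a\in S_p$ are the basis of $\mathcal C_p(D)$ just used. Define
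$$Y^{(p)}=\big(\Psi_t(x^a)\big)_{t,a\in S_p\cup J}.$$
By Proposition \ref{prop:reciprocity}, applied to the set $S_p\cup J$, this matrix is symmetric. The colorings of $D^*$ are cut out by $\Phi_t=0$ for $t\notin S_p\cup J$ and $\Psi_t=0$ for $t\in S_p\cup J$. So by (\ref{eq:fox}),
\begin{equation}\label{eq:presentation}
H(D^*)\otimes\ZZ/p^e\ZZ\simeq\ker Y^{(p)}.
\end{equation}

\medskip
\emph{The entries off the diagonal.} For $a\notin S$ we assemble the vectors $x^a$ for the various $p$ into one vector modulo $m$. It is an $(S\cup\{a\})$-coloring with $R_a(x^a)=1$. Define the \emph{label} of a crossing level $a\notin S$ to be
$$\big(y_a(x^a),\,(R_t(x^a))_{t\in S}\big)\in A^{1+|S|}.$$
Condition on $D$, on $t_0,\dots,t_{K-1}$, and on the set of indices $k\ge K$ with $t_k\in J$. For these indices the $t_k$ are independent and uniform on $C_k$. The matrices $Y^{(p)}$ are determined by the labels of the $t_k$ and by the numbers
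$$q_{kl}=y_{t_l}(x^{t_k})\in A\qquad(k<l).$$
We claim that the $q_{kl}$ are jointly uniform and independent of the labels, up to an error in total variation that tends to $0$ in probability.

All these variables have bounded ranges. It therefore suffices to show that $\chi(\sum c_{kl}q_{kl})$ has correlation $o(1)$ with the indicator of each tuple of labels, whenever some coefficient $c=c_{kl}$ is nonzero. Fix all levels other than $t_k$ and $t_l$. The correlation takes the form
$$\avg_{a\in C_k}\ \avg_{t\in C_l}\ \phi(a)\psi(t)\chi\big(y_t(cx^a)\big),\qquad|\phi|,|\psi|\le1.$$
By Cauchy--Schwarz, the square of its absolute value is at most
$$\avg_{a,a'\in C_k}\Big|\avg_{t\in C_l}\chi\big(y_t(cx^a-cx^{a'})\big)\Big|.$$
The pairs with $|a-a'|\le1$ are negligible. For the others, $cx^a-cx^{a'}$ is a $\{t_0,\dots,t_{K-1},a,a'\}$-coloring, and it is nonconstant because $R_a$ takes the value $c$ on it. Now average (\ref{eq:equi}) over $t_0,\dots,t_{K-1}$ and $a,a'\in I_k$. Since $|C_k|\ge\ell/4$ with probability $1-o(1)$, the displayed quantity tends to $0$ in probability. This proves the claim.

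\medskip
\emph{Conclusion.} At a cost of $o(1)$ we may replace the $q_{kl}$ by independent uniform elements of $A$. Given the labels, the matrices $Y^{(p)}$ are then independent. Each has the shape in Proposition \ref{prop:matrix}, with diagonal blocks of sizes $|S_p|\le K$ and $|J|$. Its block $V$ has entries $y_t(x^a)$ for $a\in S_p$ and $t\in J$. So $V$ has full rank $|S_p|$ modulo $p$ exactly when $(y_t)_{t\in J}$ spans the dual of $\mathcal C_p(D)$. By Lemma \ref{lem:span} this holds for all $p$ with probability at least $1-\delta-o(1)$. If $M$ is large, then also $|J|\ge M/4$ with probability at least $1-\delta-o(1)$.

Take $M$ large in terms of $K$, $\delta$ and the $G_p$. Proposition \ref{prop:matrix} and (\ref{eq:presentation}) give
$$\limsup_{n\to\infty}\Big|\PP\Big(H(D^*)\otimes\ZZ/m\ZZ\simeq\prod_pG_p\Big)-\prod_p\nu_p(G_p)\Big|\le4\delta.$$
Since $D^*$ has the law of $D_n$ and $\delta$ is arbitrary, the theorem follows.
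\end{proof}

\end{document}
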